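\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\weight}{e^{2s\va}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[Carleman estimate for the Navier-Stokes equations]
{A short proof and a correction of a Carleman estimate for the
Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the Carleman estimate of
Imanuvilov, Lorenzi and Yamamoto for the linearized Navier-Stokes
equations. As stated in arXiv:2107.04495, the estimate is false because
of one term, the time derivative of the velocity. We obtain all the other
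terms, under the original hypotheses, from one pointwise inequality.
The same inequality gives the remaining term once its boundary integral
is added to the data.
\end{abstract}

\maketitle

\section{Introduction}

We fix a smoothly bounded domain $\Om\Subset\R^3$ and a time interval
$I=(t_0-\delta,t_0+\delta)$, and write $Q=\Om\times I$,
$\Sigma=\pa\Om\times I$. The operators $\nabla$, $\Delta$, $\dv$, $\rot$
act in $x$, and $\nabla_{x,t}=(\nabla,\pa_t)$. The system under study is
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_tv-\Delta v+(A\cdot\nabla)v+(v\cdot\nabla)B+\nabla p=F,\\
&\dv v=0 \qquad\text{in $Q$},
\end{aligned}\right.
\end{equation}
where $A$, $\nabla A$, $\nabla B$ and $\nabla^2B$ are bounded in $Q$.
Throughout, $z:=\rot v$.

Carleman estimates for \eqref{NS} lead to stability in the lateral Cauchy
problem and, by the method of Bukhgeim and Klibanov \cite{BK}, in inverse
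source problems. For weights which are singular in time, see Choulli,
Imanuvilov, Puel and Yamamoto \cite{CIPY}. Regular weights are used by
Boulakia \cite{Bou} for the Stokes system, and by Bellassoued, Imanuvilov
and Yamamoto \cite{BIY}, who treat the pressure with the $H^{-1}$ estimate
of Imanuvilov and Puel \cite{IP}.

The closest work, and the simplest derivation known to us, is Imanuvilov,
Lorenzi and Yamamoto \cite[Theorem 1]{ILY}. There \eqref{NS} is reduced to
a heat equation for $z$ and a Poisson equation for $v$, and three Carleman
estimates are invoked. A parabolic one and an elliptic one are quoted from
Bellassoued and Yamamoto \cite{BY} and Yamamoto \cite{Ya}. The third,
elliptic with a time-dependent weight, is derived in an appendix.
Everything that we say about \cite{ILY} concerns the arXiv version of July
2021; we have not compared it with the journal text.

We keep the reduction to the vorticity. The contributions of this article
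are:
\begin{itemize}
\item
a complete proof in which one pointwise inequality, obtained by the Leibniz
rule, replaces the three Carleman estimates.
\item
a counterexample to the bound for $\pa_tv$, which is asserted in \cite{ILY}
but not addressed in the proof there.
\item
a proof of that bound with one additional boundary term.
\end{itemize}

Let $d\in C^2(\overline\Om)$ have no critical point in $\overline\Om$, let
$\beta>0$, and put
$$
\va(x,t)=e^{\la(d(x)-\beta(t-t_0)^2)}.
$$
As in \cite{ILY}, the constant $\la$ is large and fixed. It is enough that
\begin{equation}\label{lam}
\la|\nabla d|^2>10\,\|d''\| \quad\text{on $\overline\Om$},
\end{equation}
where $\|d''\|$ is the operator norm of the Hessian matrix in $x$.

We use the spaces $H^{k,\ell}(Q)=L^2(I;H^k(\Om))\cap H^\ell(I;L^2(\Om))$
and the standard continuous embedding
$H^{2,1}(Q)\subset C(\overline I;H^1(\Om))$. On $\Sigma$, the symbol
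$\pa_tu$ means the distributional derivative of the trace of $u$, and the
integral of its square is $+\infty$ if it is not in $L^2(\Sigma)$. An
integral over $\Om\times\pa I$ is the sum of the integrals over $\Om$ at
$t=t_0\pm\delta$. For $\sigma\in\{0,1\}$ and $s\ge1$ we define
$$
E_\sigma(u)=\frac{\sigma}{s}|\pa_tu|^2+s|\nabla u|^2+s^3|u|^2.
$$
Terms with the factor $\sigma$ are absent when $\sigma=0$.

\medskip\noindent
{\bf Theorem 1 (Carleman estimate).}
{\it
Let $\sigma\in\{0,1\}$. There are constants $s_0\ge1$ and $C>0$ such that
\begin{equation}\label{main}
\begin{aligned}
&\int_Q\Big\{E_1(z)+E_\sigma(v)+\frac1s\big(|\Delta z|^2+|\Delta v|^2\big)
\Big\}\weight dxdt\\
&\quad\le C\int_Q|\rot F|^2\weight dxdt
+C\int_\Sigma\big(E_1(z)+E_\sigma(v)\big)\weight dSdt\\
&\qquad+\frac Cs\int_{\Om\times\pa I}E_0(z)\weight dx
\end{aligned}
\end{equation}
whenever $s>s_0$ and $(v,p)$ solves \eqref{NS} with $v,z\in H^{2,1}(Q)$
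and $p\in H^{1,0}(Q)$.
}
\medskip

Theorem 1 of \cite{ILY} asserts that the left-hand side of \eqref{main}
with $\sigma=1$ is at most
\begin{equation}\label{old}
\begin{aligned}
&C\int_Q|\rot F|^2\weight dxdt
+Cs^3\int_{\Om\times\pa I}(|\nabla z|^2+|z|^2)\weight dx\\
&\quad+Cs^3\int_\Sigma\big(|\nabla_{x,t}z|^2+|z|^2+|\nabla v|^2+|v|^2\big)
\weight dSdt .
\end{aligned}
\end{equation}
We do not prove this literal assertion, since it is false.

\medskip\noindent
{\bf Obstruction to estimating $\pa_tv$ by \eqref{old}.}
We use potential flows of the kind introduced by Serrin \cite{Se}. For any
$A$, $B$ and $k=1,2,\dots$, the functions
\begin{equation}\label{ex}
v=(\sin kt,0,0)^T,\qquad p=-kx_1\cos kt,\qquad F=(\sin kt)\,\pa_1B
\end{equation}
satisfy \eqref{NS}, and $\nabla v=0$, $z=0$. For fixed $s$, the quantity
\eqref{old} is bounded independently of $k$, whereas
$$
\int_Q\frac1s|\pa_tv|^2\weight dxdt
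\ge\frac{k^2|\Om|}{s}\int_I\cos^2kt\,dt\longrightarrow\infty
\quad\text{as $k\to\infty$}.
$$

So a term must be removed on the left or added on the right, and Theorem 1
provides both corrections. The case $\sigma=0$ bounds every term other than
$s^{-1}|\pa_tv|^2$ by \eqref{old} itself. The case $\sigma=1$ bounds the
whole left-hand side by \eqref{old} plus
$Cs^{-1}\int_\Sigma|\pa_tv|^2\weight dSdt$. In particular, the assertion of
\cite{ILY} holds in full when $\nabla v$ in \eqref{old} is replaced by
$\nabla_{x,t}v$.

\medskip\noindent
{\bf Remark 1.}
The ingredients of our pointwise inequality are classical. Conjugation and
the convexification $e^{\la d}$ are as in H\"ormander \cite{Ho}, the
zeroth-order term of the multiplier comes from Fursikov and Imanuvilov
\cite{FI}, and one weighted identity for operators of several types is found
in Fu \cite{Fu}. The saving lies in the computation. The usual direct proof,
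as in \cite{Ya}, splits a scalar product into many integrals, integrates
each by parts while following the powers of $s$ and $\la$, and adds a second
energy estimate. Here the first-order terms are kept together as one vector
field, as in Rellich's identity, and $\la$ enters only through \eqref{lam}.
\medskip

Section 2 treats $\sigma=0$, which covers all that the proof of
\cite[Theorem 1]{ILY} yields. Section 3 adds the term $\pa_tv$, and Section 4
comments on the pressure and on the applications.

\section{Proof of Theorem 1 for $\sigma=0$}

From now on, $c$ and $C$ are positive constants which depend only on $\Om$,
$\delta$, $d$, $\la$, $\beta$ and the bounds for $A$ and $B$.

\medskip\noindent
{\bf Lemma 1.}
{\it
Let $\sigma\in\{0,1\}$. For all large $s$ and all $u\in H^{2,\sigma}(Q)$,
\begin{align*}
\int_QE_\sigma(u)\weight dxdt
&\le C\int_Q|\sigma\pa_tu-\Delta u|^2\weight dxdt\\
&\quad+C\int_\Sigma E_\sigma(u)\weight dSdt
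+\frac{C\sigma}{s}\int_{\Om\times\pa I}E_0(u)\weight dx.
\end{align*}
}

\noindent
{\bf Proof.}
We argue componentwise, and suppose at first that $u\in C^2(\overline Q)$.

\smallskip\noindent
{\bf First Step: an identity.}
Put
\begin{gather*}
w=e^{s\va}u,\qquad q=s^2|\nabla\va|^2,\qquad m=\la^2\va|\nabla d|^2,\qquad
n=\frac{\nabla d}{|\nabla d|},\\
Y=\sigma\pa_t+2s\nabla\va\cdot\nabla,\qquad L=|\nabla w|^2-qw^2,\\
Pw=-\Delta w-qw,\qquad Mw=Yw+2smw.
\end{gather*}
The functions $q$, $m$, $L$ and $Mw$ are of class $C^1$, and
\begin{equation}\label{conj}
e^{s\va}(\sigma\pa_tu-\Delta u)=Pw+Mw+s(\Delta\va-\sigma\pa_t\va-2m)w.
\end{equation}
Since $\nabla(Yw)=Y\nabla w+2s\va''\nabla w$, the Leibniz rule gives
\begin{align*}
&2(Pw)(Mw)+2\dv\big((Mw)\nabla w\big)=2\nabla w\cdot\nabla(Mw)-2qw\,Mw\\
&\qquad=YL+4smL+4s\va''(\nabla w,\nabla w)+(Yq)w^2
+4sw\nabla m\cdot\nabla w.
\end{align*}
Here $YL=\sigma\pa_tL+\dv(2sL\nabla\va)-2s(\Delta\va)L$ and
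$Yq=\sigma\pa_tq+4sq\,\va''(n,n)$. Therefore
\begin{equation}\label{id}
2(Pw)(Mw)=\sigma\pa_tL+\dv V+2sK+4sw\nabla m\cdot\nabla w
+\sigma(\pa_tq)w^2,
\end{equation}
where
\begin{align*}
V&=2sL\nabla\va-2(Mw)\nabla w,\\
K&=(2m-\Delta\va)L+2\va''(\nabla w,\nabla w)+2\va''(n,n)\,qw^2.
\end{align*}

\noindent
{\bf Second Step: positivity.}
We have $\va''=m(n\otimes n+R)$ with $R=d''/(\la|\nabla d|^2)$, and
\eqref{lam} gives $|\tr R|+2\|R\|\le5\|R\|\le\frac12$. Hence
\begin{align*}
\frac Km&=(1-\tr R)|\nabla w|^2+2R(\nabla w,\nabla w)+2(n\cdot\nabla w)^2\\
&\quad+\big(1+\tr R+2R(n,n)\big)qw^2
\ \ge\ \frac12\big(|\nabla w|^2+qw^2\big).
\end{align*}
As $m\ge c$ and $q\ge cs^2$, this shows that $2sK\ge cE_0(w)$. The last two
terms of \eqref{id} and the square of the last term of \eqref{conj} are
bounded in absolute value by $Cs^{-1}E_0(w)$. Moreover,
\begin{equation}\label{Mt}
|Mw-\sigma\pa_tw|^2\le CsE_0(w),
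\end{equation}
so that $E_\sigma(w)\le C\big((Mw)^2+E_0(w)\big)$. Inserting \eqref{conj}
and \eqref{id} into
$$
(Mw)^2+2(Pw)(Mw)\le(Pw+Mw)^2,
$$
we obtain for large $s$ the pointwise inequality
\begin{equation}\label{pt}
cE_\sigma(w)+\sigma\pa_tL+\dv V\le2|\sigma\pa_tu-\Delta u|^2\weight .
\end{equation}

\noindent
{\bf Third Step: integration.}
Clearly $|L|\le Cs^{-1}E_0(w)$, and by \eqref{Mt},
$$
|V|\le Cs|L|+s^{-1}(Mw)^2+s|\nabla w|^2\le CE_\sigma(w).
$$
Also $cE_j(w)\le E_j(u)\weight\le CE_j(w)$ for $j=0,1$, because
$e^{s\va}\nabla_{x,t}u=\nabla_{x,t}w-sw\nabla_{x,t}\va$. Integrating
\eqref{pt} over $Q$ thus proves the lemma for $u\in C^2(\overline Q)$, and by
density for $u\in H^\sigma(I;H^2(\Om))$.

There remains the case $\sigma=1$, $u\in H^{2,1}(Q)$, where we may assume
$\pa_tu\in L^2(\Sigma)$. Reflect $u$ evenly at both ends of $I$ and mollify
in $t$. This operation commutes with $x$-derivatives and with the trace on
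$\pa\Om$. It produces $u_\ep\in C^\infty(\overline I;H^2(\Om))$ with
\begin{equation}\label{app}
u_\ep\to u\ \text{ in $H^{2,1}(Q)$},\qquad
\pa_tu_\ep\to\pa_tu\ \text{ in $L^2(\Sigma)$},
\end{equation}
and every term of the estimate passes to the limit. $\blacksquare$
\medskip

We turn to the theorem. Taking $\rot$ in \eqref{NS}, we find
\begin{align*}
\pa_tz-\Delta z=\rot F&-(A\cdot\nabla)z-(v\cdot\nabla)\rot B\\
&-\sum_{j=1}^3\big(\nabla A_j\times\pa_jv+\nabla v_j\times\pa_jB\big),
\end{align*}
while $\dv v=0$ gives $\Delta v=-\rot z$. Consequently
\begin{equation}\label{sys}
|\pa_tz-\Delta z|^2+|\Delta v|^2
\le2|\rot F|^2+\frac Cs\big(E_0(z)+E_0(v)\big).
\end{equation}
Add the estimates of Lemma 1 for $(u,\sigma)=(z,1)$ and $(u,\sigma)=(v,0)$,
and use \eqref{sys}. For large $s$ the last term of \eqref{sys} is absorbed,
so that $\int_Q(E_1(z)+E_0(v))\weight dxdt$ is bounded by the right-hand side
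of \eqref{main} with $\sigma=0$. By \eqref{sys} again,
$$
\frac1s\big(|\Delta z|^2+|\Delta v|^2\big)
\le C\big(|\rot F|^2+E_1(z)+E_0(v)\big).
$$
This proves Theorem 1 for $\sigma=0$. $\blacksquare$

\section{Proof of Theorem 1 for $\sigma=1$}

The field $\pa_tv$ is divergence-free, and its rotation $\pa_tz$ has just
been estimated. So we need the following consequence of Lemma 1.

\medskip\noindent
{\bf Lemma 2.}
{\it
For all large $s$ and all vector fields $u\in H^{1,0}(Q)$ with $\dv u=0$,
$$
\int_Q|u|^2\weight dxdt\le\frac Cs\int_Q|\rot u|^2\weight dxdt
+C\int_\Sigma|u|^2\weight dSdt .
$$
}

For Carleman estimates for the system $(\rot,\dv)$ without boundary terms,
see Vogelsang \cite{Vo}. The idea of passing from the Laplacian to a
first-order system by lowering the Sobolev index is also known; see Salo and
Tzou \cite{ST}, who use symbol calculus. We use a mollifier of radius $1/s$
instead, which accommodates the boundary term as well.

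\medskip\noindent
{\bf Proof.}
Let $a^2$ and $b^2$ denote the integrals over $Q$ and over $\Sigma$ on the
right-hand side. Extend $d$ as a $C^2$ function, and choose a bounded smooth
domain $\Om'\supset\overline\Om$ on whose closure \eqref{lam} still holds.
We take $1/s<\operatorname{dist}(\Om,\pa\Om')$ and write
$\|f\|_s=\|e^{s\va}f\|_{L^2(\Om'\times I)}$.

Let $U$ be the extension of $u$ by zero, and $\nu$ the outward unit normal.
For almost every $t$, in the sense of distributions on $\R^3$,
$$
\rot U=\mathbf 1_\Om\rot u-(\nu\times u)\,dS,\qquad
\dv U=-(\nu\cdot u)\,dS .
$$
Fix $\zeta\in C_0^\infty(\{|x|<1\})$ and put $\zeta_r(x)=r^{-3}\zeta(x/r)$
for $0<r\le1/s$. Let $D$ be the ball with centre $x$ and radius $r$. From
$\Delta=\nabla\dv-\rot\rot$ and $|\nabla\zeta_r|\le Cr^{-4}$ we get, with
convolution in $x$ only,
\begin{align*}
|\Delta(\zeta_r*U)(x,t)|^2
&\le\frac{C}{r^8}\Big(\int_{\Om\cap D}|\rot u|\,dy
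+\int_{\pa\Om\cap D}|u|\,dS_y\Big)^2\\
&\le\frac{C}{r^5}\int_{\Om\cap D}|\rot u|^2dy
+\frac{C}{r^6}\int_{\pa\Om\cap D}|u|^2dS_y ,
\end{align*}
since $\pa\Om\cap D$ has area at most $Cr^2$. In these integrals
$|x-y|\le1/s$, so that $e^{2s\va(x,t)}\le Ce^{2s\va(y,t)}$. We multiply by
the weight and integrate in $(x,t)$. By Fubini's theorem the integration in
$x$ contributes a factor $Cr^3$, and so
\begin{equation}\label{moll}
\|\Delta(\zeta_r*U)\|_s\le C\big(r^{-1}a+r^{-3/2}b\big),\qquad 0<r\le1/s.
\end{equation}

Now fix $g\in C_0^\infty(-1,1)$ such that $\rho(x)=g(|x|^2)$ has integral
$1$ over $\R^3$, and put $\eta(x)=\frac12\int_{|x|^2}^1g(\tau)d\tau$. Both
$\rho$ and $\eta$ can serve as $\zeta$. From $\nabla\eta=-x\rho$ we have
$\Delta\eta=-3\rho-x\cdot\nabla\rho$, that is, $\pa_r\rho_r=r\Delta(\eta_r)$.
Since $\rho_r*U\to U$ in $L^2$ as $r\to0$, it follows that
$$
\|U\|_s\le\|\rho_{1/s}*U\|_s+\int_0^{1/s}r\,\|\Delta(\eta_r*U)\|_s\,dr .
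$$
By \eqref{moll}, the integral is at most $C(s^{-1}a+s^{-1/2}b)$. The function
$\rho_{1/s}*U$ vanishes near $\pa\Om'\times I$. Hence Lemma 1 in
$\Om'\times I$ with $\sigma=0$, followed by \eqref{moll}, gives
$$
\|\rho_{1/s}*U\|_s\le Cs^{-3/2}\|\Delta(\rho_{1/s}*U)\|_s
\le C(s^{-1/2}a+b).
$$
Thus $\|U\|_s\le C(s^{-1/2}a+b)$, which is the lemma. $\blacksquare$
\medskip

To finish the proof of the theorem, we may assume $\pa_tv\in L^2(\Sigma)$.
Let $v_\ep$ be the regularization of $v$ in \eqref{app}. Then
$\pa_tv_\ep\in H^{1,0}(Q)$ is divergence-free, and
$\rot\pa_tv_\ep=\pa_tz_\ep\to\pa_tz$ in $L^2(Q)$. Applying Lemma 2 to
$\pa_tv_\ep$ and letting $\ep\to0$, we obtain
$$
\int_Q\frac1s|\pa_tv|^2\weight dxdt
\le\frac Cs\int_QE_1(z)\weight dxdt+C\int_\Sigma E_1(v)\weight dSdt .
$$
Together with the case $\sigma=0$, this gives \eqref{main} for $\sigma=1$.
$\blacksquare$

\section{Concluding Remarks}

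\noindent
{\bf 4.1. The pressure.}
By \eqref{NS},
$$
\frac1s|\nabla p|^2\le\frac Cs\big(|F|^2+|\Delta v|^2\big)+CE_1(v).
$$
For $\sigma=1$ we may therefore include $s^{-1}|\nabla p|^2$ on the left of
\eqref{main}, at the price of $Cs^{-1}\int_Q|F|^2\weight dxdt$ on the right.
This is the corrected form of \cite[Remark 1]{ILY}. The flows \eqref{ex} show
that it fails for $\sigma=0$.

\medskip\noindent
{\bf 4.2. The applications in \cite{ILY}.}
The argument for the inverse source problem \cite[Theorem 3]{ILY} uses only
terms covered by the case $\sigma=0$, so the correction does not affect it.
In the continuation result \cite[Theorem 2]{ILY}, the bounds for $\pa_tv$ and
$\nabla p$ are contradicted by \eqref{ex} with $B=0$. For these two
quantities one should use the case $\sigma=1$, which brings the boundary
values of $\pa_tv$ into the data and the a priori bound. Such a term is also
present in \cite[Theorem 1]{BIY}, where it is measured in the stronger norm
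of $H^{1/2}$ on the boundary.

\end{document}
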